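# The logarithmic law of random determinants beyond the fourth moment: a short proof by rotating the rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Shao, Shi and Xu recently proved three central limit theorems and three Berry–Esseen bounds for the log-determinant of a random matrix whose entries may lack a fourth moment. We give one short proof of all six results. We show that rotating the rows independently changes the law of the absolute determinant by a polynomially small amount. After the rotation, the log-determinant is distributed as a sum of independent variables, and the classical Berry–Esseen inequality applies. The proof uses no truncation of the entries, no resolvents, no characteristic functions and no martingale limit theorem. Under a moment of order 3.95, it also gives a necessary and sufficient condition for the classical logarithmic law.

## 1. Introduction

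Let $A=(a_{ij})$ be an $n\times n$ matrix, $n\ge2$, with independent real entries of mean $0$ and variance $1$. Their laws may depend on $i,j,n$. Put $\ell=\log n$ and $X=\log\big((\det A)^2\big)$, with $\log 0=-\infty$, and define

$$
W^{\mathrm d}=\frac{X-\log (n-1)!}{\sqrt{2\ell}},\qquad
W^{\mathrm e}=\frac{X-\mathbb EX}{\sqrt{2\ell}},\qquad
W^{\mathrm v}=\frac{X-\mathbb EX}{\sqrt{\operatorname{Var}X}}.
$$

We write $d_K(Y,Y')=\sup_{t\in\mathbb R}|\mathbb P(Y\le t)-\mathbb P(Y'\le t)|$, and $\mathcal N$ denotes a standard normal variable.

### Known results

The *logarithmic law* $W^{\mathrm d}\Rightarrow\mathcal N$ was put forward for general entries by Girko [3]. Nguyen and Vu [8] proved it for subexponential tails, and Bao, Pan and Zhou [1] for bounded fourth moments. The best result known is the following, which collects Theorems 2.1–2.6 of Liu, Shao, Shi and Xu [7]. For $\alpha\ge0$ let

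$$q_\alpha(x)=\frac{x^4}{\log^\alpha(e+|x|)},\qquad K_\alpha=\sup_{n,i,j}\mathbb E\,q_\alpha(a_{ij}).$$

**Theorem A** (Liu–Shao–Shi–Xu). *In (ii) and (iii), assume that the entries have uniformly bounded densities.*

*(i) If the family $\{q_{1/2}(a_{ij})\}_{n,i,j}$ is uniformly integrable, then $W^{\mathrm d}\Rightarrow\mathcal N$. If $K_\alpha<\infty$ with $\alpha<\frac12$, then $d_K(W^{\mathrm d},\mathcal N)\le C\ell^{\alpha-1/2}$.*

*(ii) If the family $\{q_1(a_{ij})\}_{n,i,j}$ is uniformly integrable, then $W^{\mathrm e}\Rightarrow\mathcal N$. If $K_\alpha<\infty$ with $\alpha<1$, then $d_K(W^{\mathrm e},\mathcal N)\le C\ell^{\alpha-1}$.*

*(iii) If $K_\alpha<\infty$ for some $\alpha\ge0$, then $0<\operatorname{Var}X<\infty$, $W^{\mathrm v}\Rightarrow\mathcal N$, and*

$$d_K(W^{\mathrm v},\mathcal N)\le C\min\Big\{\ell^{\alpha-3/2},\ \frac{\log(e+\ell)}{\sqrt\ell}\Big\}.$$

*The constants depend only on $\alpha$, $K_\alpha$ and, where assumed, the density bound.*

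### What is new

We give a new proof of all of Theorem A. We work under the weaker hypothesis

$$\mathbb E|a_{ij}|^{3.95}\le K\quad\text{for all }i,j. \tag{H}$$

The exponent is not optimized; what matters is that it is below $4$. When densities are needed we also assume

$$\text{every }a_{ij}\text{ has a density bounded by }K. \tag{D}$$

Let $a_1,\dots,a_n$ be the rows of $A$. Let $O_1,\dots,O_n$ be independent Haar orthogonal matrices, independent of $A$. Let $\tilde A$ have rows $O_1a_1,\dots,O_na_n$, and put $\tilde X=\log\big((\det\tilde A)^2\big)$.

**Theorem 1.** *Under (H), $d_K(X,\tilde X)\le C(K)\,n^{-3/40}$.*

Thus the laws of the entries matter only through the lengths of the rows. Their effect is measured by one number, an averaged truncated fourth moment:

$$M=2+\frac1{n^2}\sum_{i,j}\mathbb E\min(a_{ij}^4,\ na_{ij}^2).$$

**Theorem 2.** *Under (H),*

$$d_K(W^{\mathrm d},\mathcal N)\le C\frac M{\sqrt\ell}.$$

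*Under (H) and (D), $0<\operatorname{Var}X<\infty$ and*

$$d_K(W^{\mathrm e},\mathcal N)\le C\frac M\ell,\qquad d_K(W^{\mathrm v},\mathcal N)\le C\min\Big\{\frac M{\ell^{3/2}},\ \frac{\log M}{\sqrt\ell}\Big\}.$$

*Here $C$ depends only on $K$.*

**Theorem 3.** *Suppose (H) holds for all $n$ with the same $K$. Then $W^{\mathrm d}\Rightarrow\mathcal N$ if and only if $M=o(\sqrt{\log n})$.*

To our knowledge Theorems 1–3 are new. Theorem A follows at once.

**Proof of Theorem A from Theorem 2.** We have $|x|^{3.95}\le C_\alpha(1+q_\alpha(x))$, so $K_\alpha<\infty$ implies (H). Moreover

$$\min(x^4,nx^2)\le C_\alpha\,\ell^\alpha q_\alpha(x).$$

Indeed, if $|x|\le n$ then $\log(e+|x|)\le C\ell$, and if $|x|>n$ then $nx^2\le|x|^3\le C_\alpha q_\alpha(x)$. Hence $M\le C\ell^\alpha$, which gives the three rates and (iii).

Now suppose $\alpha>0$ and $\{q_\alpha(a_{ij})\}$ is uniformly integrable. For each $b$ the set $\{q_\alpha\le b\}$ is bounded, so

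$$\limsup_{n\to\infty}\frac M{\ell^\alpha}\le C_\alpha\sup_{n,i,j}\mathbb E\big[q_\alpha(a_{ij});\,q_\alpha(a_{ij})>b\big].$$

Letting $b\to\infty$ gives $M=o(\ell^\alpha)$. Take $\alpha=\frac12$ for (i) and $\alpha=1$ for (ii). ∎

### Comparison and credit

The proof in [7] truncates the entries while preserving two moments. It controls the Gram–Schmidt projections through resolvent estimates, as in [1], and runs a Fourier argument for each normalization. For (ii) and (iii) it also needs Efron–Stein estimates for conditional means and variances, and a theorem on marginal densities of product measures. None of these steps occurs here.

Two ideas replace them. First, a one-step recursion (Lemma 2) controls the projections at every rank. Second, comparison with the rotated matrix keeps the row lengths. It is therefore accurate enough to serve all three normalizations at once.

Several ingredients are borrowed.

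- The method of perpendiculars is Girko's [3]. The splitting of a quadratic form into diagonal and off-diagonal parts is used as in [1].
- We replace rows one at a time, in the manner of Lindeberg. The Berry–Esseen argument in (7) is taken from [8, 1].
- The beta product (5) is classical; see [10]. Normal approximation for rotationally invariant rows is studied in [4].
- Results on sample correlation matrices [5, 6] suggest that heavy tails should act only through the row lengths.
- The splitting of the third moment in Lemma 4 and the examples in Section 7 are adapted from [7].

### Conventions and tools

Throughout,

$$\varepsilon=\tfrac1{40},\qquad r=2-\varepsilon=1.975,$$

so that (H) bounds the moment of order $2r$. The constants $C,c>0$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $K$. Projections are orthogonal, $|\cdot|$ is the Euclidean norm, and $\|\cdot\|_p$ is the $L^p$ norm.

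Apart from Stirling's expansion, we use two classical results. The Berry–Esseen inequality [9] states that independent centered $\xi_j$ with $\sum\mathbb E\xi_j^2=1$ satisfy $d_K(\sum\xi_j,\mathcal N)\le C\sum\mathbb E|\xi_j|^3$. Burkholder's inequality [2] states that martingale differences satisfy $\|\sum\xi_j\|_p\le C_p\|(\sum\xi_j^2)^{1/2}\|_p$ for $1<p<\infty$. In particular,

$$\mathbb E\Big|\sum\xi_j\Big|^r\le C\sum\mathbb E|\xi_j|^r,\qquad \Big\|\sum\xi_j\Big\|_3^2\le C\sum\|\xi_j\|_3^2. \tag{1}$$

## 2. Three lemmas on projections

Call a random vector $x\in\mathbb R^n$ *admissible* if its coordinates are independent, with mean $0$, variance $1$ and $\mathbb E|x_j|^{2r}\le K$. For a fixed projection $P=(p_{ij})$ of rank $k\ge1$, write

$$Z=\frac{|Px|^2}k=1+S+V,\qquad S=\frac1k\sum_jp_{jj}(x_j^2-1),\qquad V=\frac1k\sum_{i\ne j}p_{ij}x_ix_j.$$

Recall that $0\le p_{jj}\le1$ and $\sum_jp_{jj}=\sum_{i,j}p_{ij}^2=k$. In particular $\mathbb EZ=1$.

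**Lemma 1.** *For admissible $x$ and every unit vector $u$,*

$$\|u\cdot x\|_3\le C,\qquad \|V\|_3\le Ck^{-1/2},\qquad \mathbb E|Z-1|^r\le Ck^{1-r},\qquad \mathbb P(Z<\tfrac12)\le Ck^{-3/2}.$$

*Proof.* The first bound is immediate from (1). The second follows by applying (1) twice to $V=\frac2k\sum_jx_j\sum_{i<j}p_{ij}x_i$. For the third, (1) gives $\mathbb E|S|^r\le C\sum_j(p_{jj}/k)^r\le Ck^{1-r}$, while $\mathbb E|V|^r\le Ck^{-r/2}\le Ck^{1-r}$.

For the last bound, use $e^{-y}\le1-y+y^{3/2}$ for $y\ge0$. It gives $t_0=t_0(K)>0$ such that $\mathbb Ee^{-tx_j^2}\le e^{-7t/8}$ for $0\le t\le t_0$. By Markov's inequality,

$$\mathbb P(S<-\tfrac14)=\mathbb P\Big(\sum_jp_{jj}x_j^2<\tfrac34k\Big)\le e^{3t_0k/4}e^{-7t_0k/8}=e^{-t_0k/8}.$$

Also $\mathbb P(V<-\frac14)\le64\,\mathbb E|V|^3\le Ck^{-3/2}$. ∎

Call $Ox$ a *rotated* admissible vector if $x$ is admissible and $O$ is an independent Haar orthogonal matrix. The bounds on $u\cdot x$ and $Z$ are uniform in $u$ and $P$. By conditioning on $O$, they also hold for rotated admissible vectors.

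**Perpendiculars.** Given rows $y_1,\dots,y_n$, we run Gram–Schmidt from the last row to the first. Put $P_n=I$. Given $P_k$, choose a unit vector $v_k$ in its range with $P_ky_k=|P_ky_k|v_k$, and put $P_{k-1}=P_k-v_kv_k^{T}$. If $P_ky_k=0$, take $v_k$ to be the first nonzero column of $P_k$, normalized.

Then $P_k$ is a projection of rank $k$ depending only on $y_{k+1},\dots,y_n$. The matrix $(y_k\cdot v_j)$ is triangular, so

$$\det(y_1,\dots,y_n)^2=\prod_{k=1}^n|P_ky_k|^2. \tag{2}$$

This holds for singular matrices too.

We measure how far the diagonal of a rank-$k$ projection is from constant by

$$\Delta(P)=n\sum_j\Big(\frac{p_{jj}}k-\frac1n\Big)^2=\frac n{k^2}\sum_jp_{jj}^2-1.$$

**Lemma 2.** *Let $y_1,\dots,y_n$ be independent, each admissible or rotated admissible. Then $\mathbb E\Delta(P_k)\le Ck^{-1/5}$ for $1\le k\le n$.*

*Proof.* Fix $j$, and let $\pi_k=|P_ke_j|^2$ be the $j$th diagonal entry of $P_k$. Let $k\ge2$, and let $\mathbb E_k$ denote expectation given $y_{k+1},\dots,y_n$. If $\pi_k=0$ then $\pi_{k-1}=0$. Otherwise put

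$$u=\frac{P_ke_j}{|P_ke_j|},\qquad \xi=u\cdot y_k,\qquad Z=\frac{|P_ky_k|^2}k,\qquad Y=\frac{\xi^2}{k\max(Z,1)}.$$

Then $\pi_{k-1}=\pi_k\big(1-(u\cdot v_k)^2\big)$. Since $\xi^2=kZ(u\cdot v_k)^2$, we have $Y\le(u\cdot v_k)^2\le1$. Using $1/\max(Z,1)\ge1-|Z-1|^{1/2}$, we get

$$\frac{\pi_{k-1}^2}{\pi_k^2}\le(1-Y)^2\le1-2Y+Y^{3/2}\le1-\frac{2\xi^2}k+\frac{2\xi^2|Z-1|^{1/2}}k+\frac{|\xi|^3}{k^{3/2}}.$$

Now $\mathbb E_k\xi^2=1$ and $\mathbb E_k|\xi|^3\le C$. By Hölder's inequality and Lemma 1,

$$\mathbb E_k\big[\xi^2|Z-1|^{1/2}\big]\le(\mathbb E_k|\xi|^3)^{2/3}(\mathbb E_k|Z-1|^{3/2})^{1/3}\le Ck^{-(r-1)/(2r)}\le Ck^{-1/5}.$$

Therefore

$$\mathbb E\pi_{k-1}^2\le\Big(\frac{k-1}k\Big)^2(1+Ck^{-6/5})\,\mathbb E\pi_k^2.$$

Iterating from $\pi_n=1$ gives $\mathbb E\pi_k^2\le(k/n)^2(1+Ck^{-1/5})$ for every $k\ge1$. Sum over $j$. ∎

The next lemma says that the law of $|Px|$ hardly depends on $P$ when $k$ is large and $\Delta(P)$ is small. For $P$ of rank $k$, with $\Delta=\Delta(P)$, put

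$$\mathcal E(P)=k^{-3/2}+n^{-0.65}k^{-1/2}(1+\Delta)+n^{-0.975}(\Delta^{1/2}+\Delta).$$

The two decimal exponents are $2(r-1)/3$ and $r-1$.

**Lemma 3.** *Let $f:[0,\infty)\to[0,1]$ be $C^3$ on $(0,\infty)$, with its first three derivatives bounded by an absolute constant on $[\frac14,\infty)$. For admissible $x$ and projections $P,Q$ of rank $k$,*

$$\big|\mathbb Ef(|Px|^2/k)-\mathbb Ef(|Qx|^2/k)\big|\le C\big(\mathcal E(P)+\mathcal E(Q)\big).$$

*Proof.* Multiplying $f$ by a fixed smooth cutoff and shifting, we obtain $g\in C^3(\mathbb R)$ such that $g,g',g'',g'''$ are bounded by $C$ and $g(z-1)=f(z)$ for $z\ge\frac12$. By Lemma 1,

$$\mathbb Ef(Z)=\mathbb Eg(S+V)+O(k^{-3/2}).$$

Write $S=U+R$, where

$$U=\frac1n\sum_j(x_j^2-1),\qquad R=\sum_j\Big(\frac{p_{jj}}k-\frac1n\Big)(x_j^2-1).$$

By (1) and the power mean inequality,

$$\mathbb E|U|^r\le Cn^{1-r},\qquad \mathbb E|R|^r\le C\sum_j\Big|\frac{p_{jj}}k-\frac1n\Big|^r\le Cn^{1-r}\Delta^{r/2}. \tag{3}$$

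We first expand in $V$. The bounds on the derivatives of $g$ give

$$g'(S)=g'(0)+g''(0)S+O(|S|^{2r/3}),\qquad g''(S)=g''(0)+O(|S|^{r/3}),$$

because $1\le2r/3\le2$ and $0\le r/3\le1$. Since $2|S|^{r/3}V^2\le|S|^{2r/3}|V|+|V|^3$, Taylor's formula yields

$$g(S+V)=g(S)+g'(0)V+g''(0)\big(SV+\tfrac12V^2\big)+O\big(|S|^{2r/3}|V|+|V|^3\big).$$

Each term of $V$ and of $SV$ contains a centered factor independent of the other factors, so $\mathbb EV=\mathbb ESV=0$. Also

$$\tfrac12\mathbb EV^2=\frac1{k^2}\sum_{i\ne j}p_{ij}^2=\frac1k-\frac{1+\Delta}n.$$

By Hölder's inequality, (3) and Lemma 1, the remainder has expectation at most

$$C(\mathbb E|S|^r)^{2/3}\|V\|_3+C\|V\|_3^3\le C\mathcal E(P).$$

We next remove $R$. Since $|g'(t)-g'(0)|\le C|t|^{r-1}$,

$$g(S)=g(U)+g'(0)R+O\big(|R|(|U|+|R|)^{r-1}\big).$$

Here $\mathbb ER=0$. By Hölder's inequality and (3), the remainder has expectation at most

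$$C\|R\|_r(\|U\|_r+\|R\|_r)^{r-1}\le Cn^{1-r}(\Delta^{1/2}+\Delta).$$

Altogether, using $\Delta/n\le\mathcal E(P)$,

$$\mathbb Ef(Z)=\mathbb Eg(U)+g''(0)\Big(\frac1k-\frac1n\Big)+O(\mathcal E(P)).$$

The main terms do not depend on $P$. ∎

## 3. Proof of Theorem 1

We may assume $n\ge14$. Let $B_k\sim\mathrm{Beta}(\frac k2,\frac{n-k}2)$ for $k<n$, and let $B_n=1$. Take these independent of each other and of everything else.

The law of $B_k$ is that of the squared length of a rank-$k$ projection of a uniform unit vector. If $Q_k$ is a uniformly distributed projection of rank $k$, its diagonal entries have this law. Since $\mathbb EB_k^2=\frac{k(k+2)}{n(n+2)}$,

$$\mathbb E\Delta(Q_k)\le2/k. \tag{4}$$

Let $D_k$ be the squared determinant of the matrix with rows $O_1a_1,\dots,O_ka_k,a_{k+1},\dots,a_n$. Apply (2) to this matrix, condition on $A$, and reveal $O_k,\dots,O_1$ in turn. This gives

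$$D_k\overset d=\prod_{j>k}|P_ja_j|^2\ \prod_{j\le k}|a_j|^2B_j, \tag{5}$$

where the $P_j$ are the projections associated with $A$. With $\delta_k=d_K(\log D_{k-1},\log D_k)$ we have

$$d_K(X,\tilde X)\le\sum_{k=1}^n\delta_k. \tag{6}$$

We bound $\delta_k$ in two ways.

**First bound.** The two matrices differ only in row $k$. Move this row to position $1$, so that Gram–Schmidt treats it last. By (2),

$$D_{k-1}=\Lambda\,(w\cdot a_k)^2,\qquad D_k=\Lambda\,(w'\cdot a_k)^2,\qquad w'=O_k^Tw.$$

Here $\Lambda\ge0$ and the unit vector $w$ depend only on the other rows, and $ww^T$ is the final, rank-one projection. The vector $w'$ is uniform on the sphere. Lemma 2 and (4), at rank one, give

$$\mathbb E\sum_jw_j^4+\mathbb E\sum_j(w'_j)^4\le C/n.$$

Condition on everything except $a_k$. For a unit vector $u$, the Berry–Esseen inequality gives

$$d_K(u\cdot a_k,\mathcal N)\le C\sum_j|u_j|^3\le C\Big(\sum_ju_j^4\Big)^{1/2}.$$

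Applying this to $w$ and $w'$ and averaging, we get

$$\delta_k\le Cn^{-1/2}. \tag{7}$$

**Second bound.** Let $k\ge2$, and take $Q_k$ independent of everything else. By (5),

$$D_{k-1}\overset d=\Lambda'\cdot nB_1\cdot\frac{|P_ka_k|^2}k,\qquad D_k\overset d=\Lambda'\cdot nB_1\cdot\frac{|Q_ka_k|^2}k,$$

where $\Lambda'$ is $k/n$ times the product of the remaining factors. The three objects $B_1$, $a_k$ and $(\Lambda',P_k,Q_k)$ are independent.

The factor $nB_1$ supplies all the smoothing we need. Its distribution function $F$ has derivative

$$F'(y)=c_ny^{-1/2}(1-y/n)_+^{(n-3)/2},\qquad y>0,$$

with $c_n$ bounded. For $n\ge14$ we have $(1-y/n)_+^{(n-7)/2}\le e^{-y/4}$. It follows that $y^m|F^{(m)}(y)|$ is bounded by an absolute constant for $m=1,2,3$.

Fix $t>0$ and condition on $(\Lambda',P_k,Q_k)$. If $\Lambda'=0$, both products vanish. Otherwise, the probabilities that they are at most $t$ are $\mathbb Ef(|P_ka_k|^2/k)$ and $\mathbb Ef(|Q_ka_k|^2/k)$, where

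$$f(z)=F\Big(\frac t{\Lambda'z}\Big),\qquad f(0)=1.$$

By the chain rule, $z^m|f^{(m)}(z)|$ is bounded by an absolute constant for $m=1,2,3$, whatever $t$ and $\Lambda'$ are. So Lemma 3 applies. Averaging with Lemma 2, (4) and Jensen's inequality, we get

$$\delta_k\le C\big(k^{-3/2}+n^{-0.65}k^{-1/2}+n^{-0.975}k^{-1/10}\big). \tag{8}$$

In (6), use (7) for $k\le n^{1/3}$ and (8) for $k>n^{1/3}$. This gives

$$d_K(X,\tilde X)\le C\big(n^{-1/6}+n^{-0.15}+n^{-0.075}\big)\le Cn^{-3\varepsilon}.\qquad∎$$

## 4. The independent sum

Put

$$U_i=\frac{|a_i|^2}n-1,\qquad \eta_i=\log\max(1+U_i,\tfrac12),\qquad G=\sum_{k=1}^n\log(nB_k),\qquad T=G+\sum_{i=1}^n\eta_i.$$

By (5) with $k=n$, $\tilde X$ has the law of $G+\sum_i\log(1+U_i)$. This variable is at most $T$. By Lemma 1 with $P=I$, it differs from $T$ with probability at most $Cn\cdot n^{-3/2}$. Theorem 1 therefore gives

$$d_K(X,T)\le Cn^{-3\varepsilon}. \tag{9}$$

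The variable $T$ is a sum of $2n$ independent terms. Let $\mu=\mathbb ET$ and $s^2=\operatorname{Var}T$, and let $\rho$ be the sum of the third absolute central moments of the terms.

**Lemma 4.** *We have*

$$|\mu-\log(n-1)!|\le CM,\qquad -C\le s^2-2\ell\le CM,\qquad \rho\le C\min\{M,\ 1+s^2\log M\}.$$

*Proof.* **The beta terms.** From

$$\mathbb EB_k^t=\frac{\Gamma(k/2+t)\,\Gamma(n/2)}{\Gamma(k/2)\,\Gamma(n/2+t)},$$

the $m$th cumulant of $\log B_k$ is $\psi^{(m-1)}(k/2)-\psi^{(m-1)}(n/2)$, where $\psi=\Gamma'/\Gamma$. For $x\ge\frac12$, Stirling's expansion gives

$$\psi(x)=\log x-\frac1{2x}+O(x^{-2}),\qquad \psi'(x)=\frac1x+O(x^{-2}),\qquad \psi'''(x)=O(x^{-3}).$$

So $\log(nB_k)$ has mean $\log k-1/k$ and variance $2/k$, both up to $O(k^{-2}+n^{-1})$. Summing,

$$\mathbb EG=\log(n-1)!+O(1),\qquad \operatorname{Var}G=2\ell+O(1). \tag{10}$$

The fourth central moment of $\log B_k$ is $O(k^{-2})$, so its third absolute central moment is $O(k^{-3/2})$. Hence these terms contribute $O(1)$ to $\rho$.

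**The row terms.** Let $\phi(u)=\min(u^2,|u|)$ and $\nu=\sum_i\mathbb E\phi(U_i)$. We claim that

$$1+\nu\asymp M. \tag{11}$$

On $[-1,\infty)$ we have $\phi(u)\asymp h(u):=e^{-u}-1+u$. Write $U_i=\sum_j\xi_{ij}$ with $\xi_{ij}=(a_{ij}^2-1)/n$. By independence,

$$1+\mathbb Eh(U_i)=\mathbb Ee^{-U_i}=\prod_j\big(1+\mathbb Eh(\xi_{ij})\big).$$

The numbers $\mathbb Eh(\xi_{ij})$ are nonnegative, and their sum over $j$ is at most $C\sum_j\mathbb E|\xi_{ij}|\le C$. Hence $\mathbb Eh(U_i)\asymp\sum_j\mathbb Eh(\xi_{ij})$, and so $\nu\asymp\sum_{i,j}\mathbb E\phi(\xi_{ij})$. Now (11) follows from

$$\phi(u+v)\le4\phi(u)+4\phi(v),\qquad \phi(\pm1/n)=n^{-2},\qquad \phi(a^2/n)=n^{-2}\min(a^4,na^2).$$

Pointwise,

$$|\eta_i-U_i|+\eta_i^2+|\eta_i|^3\le C\phi(U_i).$$

Since $\mathbb EU_i=0$, the row terms contribute $O(M)$ to each of $\mu$, $s^2$ and $\rho$. This proves every assertion except the second bound on $\rho$.

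For that bound, put $\bar\eta_i=\eta_i-\mathbb E\eta_i$ and $\tau=2+2\log M$. We have $\eta_i\ge-\log2$, and $\mathbb E\eta_i\le\log\frac32$ by Jensen's inequality. So $\bar\eta_i\ge-2$. If $\bar\eta_i>\tau$, then $\eta_i>1$ and $\phi(U_i)=e^{\eta_i}-1\ge e^{\bar\eta_i}/4$. In that case $\bar\eta_i^3\le Ce^{\bar\eta_i/2}\le Ce^{-\tau/2}\phi(U_i)$. In all cases,

$$|\bar\eta_i|^3\le\tau\bar\eta_i^2+Ce^{-\tau/2}\phi(U_i).$$

Taking expectations and summing gives $\rho\le C+\tau s^2+C\nu/M\le C(1+s^2\log M)$. ∎

## 5. The mean and the variance

This section is needed only for $W^{\mathrm e}$ and $W^{\mathrm v}$. Because (9) has a polynomial rate, crude tail bounds suffice to compare moments.

**Lemma 5.** *Under (H) and (D), $0<\operatorname{Var}X<\infty$ and*

$$|\mathbb EX-\mu|+|\operatorname{Var}X-s^2|\le Cn^{-\varepsilon}.$$

*Proof.* Let $x$ be a row of $A$, let $u$ be a unit vector, and put $b=\max_j|u_j|$. The Berry–Esseen inequality gives $\mathbb P(|u\cdot x|\le t)\le t+Cb$. Conditioning on all coordinates of $x$ but one gives $\mathbb P(|u\cdot x|\le t)\le2Kt/b$. For $0<t\le1$, one of these bounds is at most $C\sqrt t$. Hence $\mathbb E|u\cdot x|^{-1/4}\le C$.

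Let $P$ be a projection of rank $k$, and put $Z=|Px|^2/k$. Choosing $u$ in the range of $P$ gives $Z\ge(u\cdot x)^2/k$, so $\mathbb EZ^{-1/8}\le Ck^{1/8}$. Put $\theta=1/32$. By Hölder's inequality and Lemma 1,

$$\mathbb E\big[Z^{-\theta};\,Z<\tfrac12\big]\le(\mathbb EZ^{-1/8})^{1/4}\,\mathbb P(Z<\tfrac12)^{3/4}\le Ck^{1/32-9/8}\le C/k.$$

For every $z>0$,

$$z^{-\theta}\le1-\theta(z-1)+C|z-1|^r+z^{-\theta}\mathbf 1_{\{z<1/2\}}.$$

With Lemma 1 this gives $\mathbb EZ^{-\theta}\le1+Ck^{\varepsilon-1}$. The bound is uniform in $P$, so it also holds for rotated rows.

Put $X_0=X-\log n!$ and $T_0=T-\log n!$. Use (2) and integrate out the rows $1,2,\dots,n$ in turn. This gives

$$\mathbb Ee^{X_0}=1,\qquad \mathbb Ee^{-\theta X_0}\le\prod_{k\le n}(1+Ck^{\varepsilon-1})\le e^{Cn^\varepsilon}.$$

The second bound also holds for $\tilde X-\log n!$, and hence for $T_0$, which is stochastically larger. Moreover $\mathbb E(nB_k)=k$, so

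$$\mathbb Ee^{T_0}=\prod_i\mathbb Ee^{\eta_i}\le(1+Cn^{-3/2})^n\le C.$$

Thus, for $t\ge0$,

$$\mathbb P(|X_0|\ge t)+\mathbb P(|T_0|\ge t)\le Ce^{Cn^\varepsilon-\theta t}.$$

In particular both variables have finite variance, and their means are $O(n^\varepsilon)$. Together with (9),

$$|\mathbb P(X_0\le t)-\mathbb P(T_0\le t)|\le C\min\big\{n^{-3\varepsilon},\ e^{Cn^\varepsilon-\theta|t|}\big\}.$$

Integrate this against $dt$ and against $2|t|\,dt$, splitting at $|t|=C'n^\varepsilon$ with $C'$ large. We obtain

$$|\mathbb EX_0-\mathbb ET_0|\le Cn^{-2\varepsilon},\qquad |\mathbb EX_0^2-\mathbb ET_0^2|\le Cn^{-\varepsilon}.$$

Since the means are $O(n^\varepsilon)$, the variances differ by $O(n^{-\varepsilon})$.

Finally, $\det A$ is a nonconstant polynomial in variables with a joint density. It therefore has no atoms, and $\operatorname{Var}X>0$. ∎

## 6. Proof of Theorem 2

Lemma 5 gives $0<\operatorname{Var}X<\infty$ under (D). Since $M\ge2$, the three bounds are trivial for bounded $n$. By Lemma 4 we may therefore assume $s^2\ge\ell\ge1$.

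The Berry–Esseen inequality gives $d_K((T-\mu)/s,\mathcal N)\le C\rho/s^3$. The normal distribution function $\Phi$ satisfies $\sup_t|\Phi(at+b)-\Phi(t)|\le C(|b|+|a^2-1|)$ for all $a>0$ and $b\in\mathbb R$. Combining these facts with (9), we get, for all $m\in\mathbb R$ and $\sigma>0$,

$$d_K\Big(\frac{X-m}\sigma,\mathcal N\Big)\le C\Big(n^{-3\varepsilon}+\frac\rho{s^3}+\frac{|m-\mu|}{\sqrt\ell}+\frac{|\sigma^2-s^2|}\ell\Big).$$

By Lemma 4,

$$\frac\rho{s^3}\le C\min\Big\{\frac M{\ell^{3/2}},\ \frac{\log M}{\sqrt\ell}\Big\}.$$

Also $n^{-\varepsilon}\le C\ell^{-3/2}$, so such terms are absorbed by each of the asserted bounds. It remains to choose $m$ and $\sigma$.

- For $W^{\mathrm d}$, take $m=\log(n-1)!$ and $\sigma^2=2\ell$. By Lemma 4, the last two terms are $O(M/\sqrt\ell)$.
- For $W^{\mathrm e}$, take $m=\mathbb EX$ and $\sigma^2=2\ell$. By Lemmas 4 and 5, they are $O(n^{-\varepsilon}+M/\ell)$.
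- For $W^{\mathrm v}$, take $m=\mathbb EX$ and $\sigma^2=\operatorname{Var}X$. By Lemma 5, they are $O(n^{-\varepsilon})$.

This proves Theorem 2, and with it Theorem A. ∎

## 7. Sharpness

**Proof of Theorem 3.** Sufficiency is part of Theorem 2. For necessity, suppose $M\ge\gamma\sqrt\ell$ along a subsequence, with $\gamma>0$. By (11), $\nu\ge c\gamma\sqrt\ell$ for large $n$ in this subsequence.

Pointwise, $\eta_i\le U_i-c\phi(U_i)+C\mathbf 1_{\{U_i<-1/2\}}$ and $\eta_i^2\le C\phi(U_i)$. With Lemma 1 this gives

$$\mathbb E\sum_i\eta_i\le-c\nu+C,\qquad \operatorname{Var}\sum_i\eta_i\le C\nu.$$

By Chebyshev's inequality, $\sum_i\eta_i\le-c\nu/2$ with probability tending to one. On the other hand, $(G-\log(n-1)!)/\sqrt{2\ell}\Rightarrow\mathcal N$ by (10) and the Berry–Esseen inequality. Hence $\liminf\mathbb P(T\le\log(n-1)!)>\frac12$ along the subsequence. By (9), $W^{\mathrm d}$ does not converge to $\mathcal N$. ∎

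**The two thresholds.** It is shown in [7] that uniform integrability in Theorem A(i) and (ii) cannot be weakened to boundedness in $L^1$. This also follows quickly from our results.

Let $\alpha\in\{\frac12,1\}$ and $b=(n\ell^\alpha)^{1/4}$. Let the entries be independent copies of

$$a=\frac{Y+b\zeta}{\sqrt{1+b^2/n}}.$$

Here $Y$ is uniform on $[-\sqrt3,\sqrt3]$. The independent variable $\zeta$ equals each of $\pm1$ with probability $1/(2n)$, and equals $0$ otherwise. Then (D) holds, $K_\alpha<\infty$, and $M\sim\mathbb Ea^4\sim\ell^\alpha$.

For $\alpha=\frac12$, Theorem 3 shows that $W^{\mathrm d}$ does not converge to $\mathcal N$.

For $\alpha=1$, we have $\mathbb EU_i^2\sim\ell/n$ and

$$\mathbb EU_i^4\le n^{-3}\,\mathbb E(a^2-1)^4+3(\mathbb EU_i^2)^2=O(\ell^2/n^2).$$

Since $|\eta_i-U_i|\le CU_i^2$, it follows that $\operatorname{Var}\eta_i\sim\ell/n$. Thus $\operatorname{Var}X\sim3\ell$ by (10) and Lemma 5. Theorem 2 gives $W^{\mathrm v}\Rightarrow\mathcal N$, so $W^{\mathrm e}\Rightarrow\sqrt{3/2}\,\mathcal N$.

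The rate in Theorem A(iii) is optimal by Example 3 of [7]. We neither use nor reprove that lower bound.
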